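\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,tikz}
\usepackage[hidelinks]{hyperref}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\ve}{\varepsilon}
\begin{document}

\title{One-Loop On-Shell Diagram Recursion for $\cN=8$ Supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the decorated on-shell diagram recursion of Heslop and Lipstein from tree-level to one loop, for any number of legs and any MHV degree. The new term is a two-particle cut carrying two decorated BCFW bridges. We prove that the recursion gives the four-dimensional one-loop integrand of $\cN=8$ supergravity up to translations of the loop momentum. There is no boundary term and no scaleless term is discarded. We also show that the direct analogue of the planar $\cN=4$ recursion, a single bridge on the forward limit, fails at four points. All the diagrams can be drawn on an annulus, and each is the double copy of a term in the corresponding recursion for colour-dressed $\cN=4$ super-Yang-Mills.
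\end{abstract}

\tableofcontents

\section{Introduction}

In planar $\cN=4$ super-Yang-Mills (SYM), loop integrands can be computed without reference to off-shell quantities. BCFW recursion \cite{BCFW} extends to all loops once a forward-limit term is added \cite{AllLoop}, and every term it produces is an on-shell diagram made of 3-point amplitudes \cite{Grass}.

Heslop and Lipstein \cite{HL} carried the tree-level construction over to $\cN=8$ supergravity (SUGRA). They found that the BCFW bridge needs a kinematic decoration, and that planar diagrams summed over permutations suffice. Grassmannian formulae for gravity diagrams were given in \cite{HL,HT}. The tree-level recursion has since been adapted to $\cN=7$ \cite{AFL}, written as a term-by-term double copy \cite{BKPPZ}, and reorganised into dressed leading singularities \cite{PT}. At loop level, \cite{HL} obtained the one-loop 4-point amplitude from a decorated diagram and asked whether a recursion lies behind it. This question is recorded as open in \cite{AFL,BKPPZ}, and \cite{BKPPZ} also asks whether the double copy survives. The difficulties are that gravity has no preferred loop momentum, that forward limits sit on top of poles, and that there could be terms at infinity.

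Several works address parts of this problem. Caron-Huot related loops to forward limits and explained how supersymmetry removes their singularities \cite{CH}. Integrand recursion beyond the planar limit was discussed in \cite{Boels,FGLMS}, where the single-cut terms depend on a routing of the loop momentum or on a splitting of the integrand into planar-like parts. Ambitwistor strings \cite{GMMT} and Q-cuts \cite{Qcut} give non-planar integrands with linear propagators. The closest precedent is the work of Feng, He, Huang and Luo \cite{FHHL}, who applied a BCFW shift to the external legs of a forward tree amplitude, and we use the same idea. Their recursion involves higher-dimensional trees, assumes that the boundary term vanishes, and holds up to scaleless terms, so it does not produce four-dimensional on-shell diagrams. In planar $\cN=4$ SYM, forward limits were traded for cuts in \cite{BCH}.

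In this paper we answer both questions at one loop, for all multiplicities and helicities. The rule is to sum over all cuts which separate the two shifted legs, and to attach \emph{one decorated bridge for each cut line}. At tree-level this is the recursion of \cite{HL}. The proof uses standard properties of four-dimensional trees. Along the way we show that the forward limit of any $\cN=8$ tree exists and equals the single cut of the box expansion exactly. We also derive the fall-off of triple cuts which enters \cite{PT} as a conjecture.

As in \cite{GMMT,Qcut,FHHL}, the result is an identity between integrands in which different terms may be translated by different vectors. We do not give an integration contour for the individual diagrams, and we make no claim beyond one loop.

\section{One-loop Recursion}\label{recursion}

All momenta are incoming, with $p_i=\lambda_i\tl_i$ and $(p_i+p_j)^2=\ab{ij}[ij]$. A leg is a triple $i=(\lambda_i,\tl_i,\eta_i)$, and $-i$ means $(\lambda_i,-\tl_i,-\eta_i)$. For a set $A$ of legs, $P_A$ is its total momentum and $\bar A$ its complement. We take $n\geq4$ external legs with generic complex momenta.

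Let $M$ be a tree superamplitude with the momentum delta function removed, and let $Q=\sum_i\lambda_i\eta_i$. The black and white vertices are
\begin{equation}
M^\bullet=\frac{\delta^{16}(Q)}{\ab{12}^2\ab{23}^2\ab{31}^2},\qquad
M^\circ=\frac{[12]^2}{\tau_1^2\tau_2^2}\,\delta^8(\tau_1\eta_1+\tau_2\eta_2+\eta_3),
\label{three}
\end{equation}
where $\lambda_1=\tau_1\lambda_3$ and $\lambda_2=\tau_2\lambda_3$ at the white vertex. We need four known facts about trees.
\begin{itemize}
\item[(T1)] $M$ is a sum of tree Feynman graphs. Where its external momenta are non-zero, its only singularities are the propagators of these graphs. Near a pole, $M\to\int d^8\eta_r\,M_L(\dots,-r)M_R(r,\dots)/p_r^2$.
\item[(T2)] For any legs $a,b$, the shift $\tl_a\to\tl_a+z\tl_b$, $\eta_a\to\eta_a+z\eta_b$, $\lambda_b\to\lambda_b-z\lambda_a$ gives $M=O(z^{-2})$ at large $z$ \cite{ACK}.
\item[(T3)] Rescaling a leg to $(t\lambda,\tl/t,\eta/t)$ multiplies $M$ by $t^{-4}$. Parity, which exchanges $\lambda\leftrightarrow\tl$ and Fourier transforms $\eta$, preserves amplitudes and state sums.
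\item[(T4)] $M_4=-K/(stu)$, where $K=\delta^{16}(Q)[12]^4/\ab{34}^4$ is permutation invariant. The 5-point MHV amplitude is $\delta^{16}(Q)$ times a polynomial, divided by $\prod_{i<j}\ab{ij}$ (see for example \cite{HL}).
\end{itemize}

One-loop cuts are labelled by ordered partitions $\pi=(A_1,\dots,A_m)$ of the legs into non-empty blocks. Set $\ell_1=\ell$ and $\ell_{i+1}=\ell_i+P_{A_i}$, so that $\ell_{m+1}=\ell_1$. On the variety $V_\pi=\{\ell_1^2=\dots=\ell_m^2=0\}$ we define
\begin{equation}
C_\pi(\ell)=\int\prod_{i=1}^m d^8\eta_{\ell_i}\ \prod_{i=1}^m M(\ell_i,A_i,-\ell_{i+1}).
\label{cut}
\end{equation}
We write $C_A$ for the two-particle cut $(A,\bar A)$, and call it massless if one block is a single leg and massive otherwise. For $m=1$ we obtain the forward limit, denoted $F$. In a massless cut or a forward limit, a tree in \eqref{cut} is evaluated on a pole. We then perform the state sum slightly away from the pole and take the limit afterwards. Section~\ref{cuts} shows that these limits exist.

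For $m=4$, $V_\pi$ consists of two points $\ell^\pm$, at which $e(\ell)=\epsilon(\ell,P_{A_1},P_{A_2},P_{A_3})$ takes opposite non-zero values. The integrand we wish to compute is
\begin{gather}
\cI_n(\ell)=\frac18\sum_{\pi=(A_1,\dots,A_4)}\frac{N_\pi(\ell)}{\ell_1^2\,\ell_2^2\,\ell_3^2\,\ell_4^2},\label{boxes}\\
N_\pi(\ell)=\frac{C_\pi(\ell^+)+C_\pi(\ell^-)}2+\frac{C_\pi(\ell^+)-C_\pi(\ell^-)}2\,\frac{e(\ell)}{e(\ell^+)}.\notag
\end{gather}
Each box occurs eight times in the sum. The first term of $N_\pi$ is the scalar box coefficient \cite{BCF}, and the second integrates to zero \cite{OPP}. One-loop $\cN=8$ amplitudes contain no triangles, bubbles or rational terms \cite{BBV,ACK}. Hence the dimensionally regulated integral of \eqref{boxes} is the one-loop amplitude, up to overall normalisation and terms which vanish in four dimensions.

We write $f\simeq g$ if $f-g$ is a finite sum of terms $h(\ell+y)-h(\ell)$, with $h$ rational and $y$ independent of $\ell$. This relation preserves cuts. Indeed, let $X$ be an irreducible hypersurface which no non-zero translation maps to itself. Take the residue of $f(\ell+y)$ on $X$ along a fixed generic direction, and sum over $y$. The sum is finite and depends only on the class of $f$. We call it the \emph{total residue} on $X$. When $X$ is the light cone it is the single cut, whose poles give the unitarity cuts.

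We can now state the main result. Apply the shift (T2) with $(a,b)=(1,n)$, so that $\hat p_1=p_1+zq$ and $\hat p_n=p_n-zq$ with $q=\lambda_1\tl_n$. Hats denote shifted quantities. Let $A$ run over the sets with $1\in A$ and $n\notin A$, and define
\begin{equation}
z_A=-\frac{P_A^2}{2q\cdot P_A},\qquad \alpha=\frac{\ell^2}{2q\cdot\ell},\qquad \beta=-\frac{(\ell+P_A)^2}{2q\cdot(\ell+P_A)}.
\end{equation}
\emph{Then for every $n\geq4$ and every MHV degree, with $\cI_3=0$,}
\begin{align}
\cI_n(\ell)\simeq{}&\sum_{2\leq|A|\leq n-2}\frac1{P_A^2}\int d^8\eta_r\Big[\hat\cI(A,-r;\ell)\,\hat M(r,\bar A)+\hat M(A,-r)\,\hat\cI(r,\bar A;\ell)\Big]_{z=z_A}\notag\\
&+\frac12\sum_{1\leq|A|\leq n-1}\frac{\hat C_A(\ell-\alpha q)\big|_{z=\alpha+\beta}}{\ell^2\,(\ell+P_A)^2}.
\label{main}
\end{align}
\emph{The relation also holds if every term is multiplied by $1+\kappa z$, for any constant $\kappa$.} The second statement is a one-loop bonus relation. The recursion is drawn in Figure~\ref{fig}.

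\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.75,thick]
\foreach \x in {0,5,10.5}{
 \draw (\x,0)--(\x,-2.3) node[below]{$1$} (\x+2,0)--(\x+2,-2.3) node[below]{$n$};
 \foreach \t in {110,140,170}{\draw (\x,0)--+(\t:1) (\x+2,0)--+(180-\t:1);}}
\draw (0,0)--(2,0) (5,0)--(7,0) (10.5,.25)--(12.5,.25) (10.5,-.25)--(12.5,-.25);
\foreach \x/\y in {0/-1.4,5/-1.4,10.5/-1.1,10.5/-1.7}{
 \draw[dashed] (\x,\y)--(\x+2,\y);
 \filldraw[fill=white] (\x,\y) circle (.13); \filldraw (\x+2,\y) circle (.13);}
\foreach \x/\k in {0/1,2/0,5/0,7/1,10.5/0,12.5/0}{
 \filldraw[fill=gray!25] (\x,0) circle (.55); \node at (\x,0) {\k};}
\node at (3.5,-.9){$+$}; \node at (8.75,-.9){$+\ \frac12$};
\end{tikzpicture}
\caption{The one-loop recursion. Blobs are labelled by loop order, dashed lines are decorated bridges, and the unshifted legs are distributed in all ways.}
\label{fig}
\end{figure}

\subsection{Derivation of the double BCFW bridge}

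The derivation rests on two exact identities for the forward limit, which are proved in Section~\ref{cuts}. The first identifies it with the single cut of the box expansion:
\begin{equation}
F(\ell)=\sum_{\pi=(A_1,\dots,A_4)}\frac{N_\pi(\ell)}{\ell_2^2\,\ell_3^2\,\ell_4^2},\qquad \ell^2=0.
\label{single}
\end{equation}
The second is a recursion, in which $F$ with three external legs is zero:
\begin{align}
F(\ell)={}&\sum_{2\leq|A|\leq n-2}\frac1{P_A^2}\int d^8\eta_r\Big[\hat F(A,-r;\ell)\,\hat M(r,\bar A)+\hat M(A,-r)\,\hat F(r,\bar A;\ell)\Big]\notag\\
&+\sum_{1\leq|A|\leq n-1}\left[\frac{\hat C_A(\ell)}{(\ell+P_A)^2}+\frac{\hat C_{\bar A}(\ell)}{(\ell-P_A)^2}\right].
\label{Frec}
\end{align}
Each term is evaluated at the value of $z$ where the shifted version of its denominator vanishes. A weight $1+\kappa z$ is again allowed.

Let $\ell_1,\dots,\ell_m$ be distinct translates of $\ell$, and let $N$ be a polynomial of degree less than $m$. Deform $\ell\to\ell-wq$, divide by $w$, and sum the residues in $w$. Every propagator is linear in $w$, so
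\begin{equation}
\frac{N(\ell)}{\prod_i\ell_i^2}=\sum_{i}\frac1{\ell_i^2}\left[\frac{N}{\prod_{j\neq i}\ell_j^2}\right]_{\ell\to\ell-w_iq},\qquad w_i=\frac{\ell_i^2}{2q\cdot\ell_i}.
\label{pf}
\end{equation}
Apply this to each box in \eqref{boxes}, and translate the $i$th term so that $\ell_i$ becomes $\ell$. This rotates the blocks of $\pi$, so the four values of $i$ give equal sums. By \eqref{single},
\begin{equation}
\cI_n(\ell)\simeq\frac{F(\hat\ell)}{2\ell^2},\qquad \hat\ell=\ell-\alpha q.
\label{ftt}
\end{equation}
This holds for any non-zero null vector $q$, so it also applies to the lower-point integrands.

Now insert \eqref{Frec} into \eqref{ftt}. The first line of \eqref{Frec} becomes the first line of \eqref{main}. For the second line, set $\ell'=\ell+P_A$ and let $\hat\ell'=\ell'+\beta q$ be its null projection. Then
\[
\hat\ell'-\hat\ell=P_A+zq,\qquad z=\alpha+\beta.
\]
In the term containing $C_{\bar A}$, translate $\ell\to\ell'$. Both terms are now evaluated at $z=\alpha+\beta$, and they contain the same cut $\hat C_A(\hat\ell)=\hat C_{\bar A}(\hat\ell')$. Their denominators are
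\[
\ell^2(\hat\ell+P_A)^2=\ell^2(\hat\ell'-zq)^2=\frac z\beta\,\ell^2\ell'^2,\qquad
\ell'^2(\hat\ell'-P_A)^2=\ell'^2(\hat\ell+zq)^2=\frac z\alpha\,\ell^2\ell'^2.
\]
Since $\alpha/z+\beta/z=1$, they add up to the second line of \eqref{main}. The weight $1+\kappa z$ is common to both, so the bonus relation follows as well.

\subsection{One-loop SUGRA integrands from diagrams on an annulus}

The decorated bridge of \cite{HL} shifts two legs by $\alpha$ and supplies the measure $d\alpha/\alpha$. The first line of \eqref{main} is therefore one bridge attached to a factorisation diagram, as at tree-level. For the second line we use $d^4\ell/\ell^2=(d\alpha/\alpha)\,d^4\hat\ell\,\delta(\hat\ell^2)$ on both propagators, a change of variables familiar from one-loop MHV diagrams \cite{BST}. Up to orientation,
\begin{equation}
\frac{d^4\ell}{\ell^2\ell'^2}\,\hat C_A=\frac{d\alpha}\alpha\,\frac{d\beta}\beta\Big[d^4\hat\ell\,\delta(\hat\ell^2)\,\delta\big((\hat\ell+\hat P_A)^2\big)\,\hat C_A(\hat\ell)\Big]_{z=\alpha+\beta}.
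\end{equation}
The bracket is the on-shell diagram of the two-particle cut. The prefactor describes two successive decorated bridges on legs $1$ and $n$.

A massive cut is expanded into 3-point vertices by tree-level recursion. The two massless cuts in \eqref{main} have a black vertex on leg $\hat1$ and a white vertex on leg $\hat n$. We show in Section~\ref{reconstruct} that they are given by
\begin{equation}
C_{\{j\}}(\ell)=\sum_{\pi=(\{j\},A_2,A_3,A_4)}\frac{C_\pi(\ell^*)}{\ell_3^2\,\ell_4^2},
\label{massless}
\end{equation}
where $\ell^*$ is the point of $V_\pi$ at which the vertex on leg $j$ has the required colour. Thus no singular limit has to be taken in practice. On this cut, $\ell$ ranges over a plane with measure $d^2\ell/L$, where $L$ is the non-vanishing spinor bracket of the two cut lines. Since $L$, $\ell_3^2$ and $\ell_4^2$ are affine functions on the plane, each term of \eqref{massless} gives a quadruple-cut diagram times $d\log(\ell_3^2/L)\,d\log(\ell_4^2/L)$.

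The planarity found in \cite{HL} has a simple one-loop counterpart. Expand every tree in a cut into planar diagrams, taking its two cut lines as the fixed adjacent legs. The cut is then a sum of diagrams on a disc. Draw both bridges around the same side of the disc. The legs which they enclose end on an inner boundary, so the result lies on an annulus with legs $1$ and $n$ adjacent. In the first line of \eqref{main}, choose the fixed legs of each subdiagram to be those joined to the bridge and to the other subdiagram. This preserves both properties, so by induction every diagram can be drawn on an annulus.

\section{Cuts and Forward Limits}\label{cuts}

In this section we prove \eqref{single}, \eqref{Frec} and \eqref{massless}. We first show that the singular cuts exist. We then bound all cuts at large loop momentum and reconstruct them from their poles.

\subsection{Massless cuts}\label{collinear}

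For the cut $C_{\{j\}}$, the variety $V_\pi$ consists of two planes, one for each colour of the vertex on $j$. By parity it is enough to treat the white one. The other tree then has two legs $a,b$ with $\ab{ab}=0$.

Move this tree along an analytic path on which $\ab{ab}$ has a simple zero at $\ve=0$, while $[ab]$ and all other propagators stay non-zero. The white vertex may also move analytically, provided its legs tend to $(j,-a,-b)$. By (T1) and \eqref{three}, the residue at $\ab{ab}=0$ depends on $\eta_a$ and $\eta_b$ through one linear combination. Near the end point we can therefore write
\[
M=\frac{S(\eta_a+\tau\eta_b)}{\ab{ab}}+M_{\rm reg},
\]
where $S$, $\tau$ and $M_{\rm reg}$ are regular functions of the kinematics, chosen independently of the path.

The delta function of the white vertex fixes a combination $\eta_a+\tau'\eta_b$, with $\tau'=\tau$ at the end point. Integrating $S$ over $\eta_a$ and $\eta_b$ thus gives a factor $(\tau-\tau')^8$, and the singular term is $O(\ve^7)$. The limit exists and is given by $M_{\rm reg}$ at the end point, so it does not depend on the path.

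\subsection{The forward limit}\label{forward}

Consider a tree with legs $1,\dots,n,a,b$, on an analytic path with
\begin{equation}
\lambda_b-\lambda_a=\ve\xi+O(\ve^2),\qquad \tl_a+\tl_b=\ve\tilde\xi+O(\ve^2),\qquad \eta_b=-\eta_a.
\label{path}
\end{equation}
Here $p_a\to\ell=\lambda\tl$, and the end point and the spinors $\xi,\tilde\xi$ are generic. Then $p_a+p_b=\ve k+O(\ve^2)$ with $k=\lambda\tilde\xi-\xi\tl$. We claim that $\int d^8\eta_a\,M$ has a limit $F(\ell)$ which is independent of the path and obeys \eqref{Frec}.

We use induction on $n$. At $\ve\neq0$, expand $M$ by tree-level recursion on legs $1$ and $n$. By (T2) there is no boundary term, even with the weight $1+\kappa z$. There are four kinds of term.

\begin{enumerate}
\item \emph{The legs $a$ and $b$ are on opposite sides.} If neither side is a 3-point vertex, the term is regular at $\ve=0$. Otherwise it has a limit by Section~\ref{collinear}, because the vanishing bracket is proportional to $\ab{ab}$ or $[ab]$. These terms give the second line of \eqref{Frec}.

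\item \emph{They lie in one subamplitude with at least four other legs.} There are fewer than $n$ such legs, and their limiting momenta are generic. By induction these terms give the first line of \eqref{Frec}. They are absent for $n=4$.

\item \emph{They lie in a 5-point subamplitude.} By parity we may take it to be $M(a,b,\hat n,j,r)$. Each of $\ab{\hat nj}$, $\ab{jr}$ and $\ab{r\hat n}$ has a simple zero. For example, $\ab{\hat nj}[nj]=2\ve\,k\cdot p_r+O(\ve^2)$. The only other vanishing brackets are $\ab{ab}$ and $[ab]$. Since $\eta_a$ enters $Q$ only as $(\lambda_a-\lambda_b)\eta_a$, we have $\int d^8\eta_a\,\delta^{16}(Q)=O(\ve^8)$. By (T4) the MHV part is $O(\ve^4)$. The conjugate argument shows that the anti-MHV part is $O(\ve^7)$. The other factors are finite.

\item \emph{They lie in a 4-point subamplitude.} Take it to be $M(a,b,\hat n,r)$. The BCFW propagator is $O(1/\ve)$. The shift tends to the generic value $z=k\cdot p_n/k\cdot q$, so the other subamplitude is finite. The invariant $(p_a+p_b)^2$ has a double zero. The other two invariants stay non-zero, since $\hat\lambda_n\propto k|n]$ in the limit and so $\ab{\lambda\hat n}\propto\ab{\lambda\xi}[\tl n]$. Writing $K=\delta^{16}(Q)[an]^4/\ab{br}^4$, we find that the term is $O(\ve^{8-2-1})$.
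\end{enumerate}

The last two kinds vanish as $\ve\to0$, which proves the claim.

\subsection{Solutions of the cut equations}\label{geometry}

For four blocks, $V_\pi$ consists of two distinct points when the Gram determinant of the $P_{A_i}$ and the determinant $\det\big[(\ell_i-\ell_j)^2\big]\propto e(\ell)^2$ are both non-zero. For five blocks, a solution would force $\det\big[(\ell_i-\ell_j)^2\big]=\det[-2\ell_i\cdot\ell_j]$ to vanish. None of these determinants vanishes identically. With only one non-zero momentum in each block, they are proportional to $stu$, $s^2t^2$ and $s_{12}s_{23}s_{34}s_{45}s_{51}$. Hence every quadruple cut has two solutions, and no further propagator vanishes on them.

For three blocks, $V_\pi$ is a plane conic. It has two distinct points at infinity, the null directions $v_\pm$ orthogonal to $P_{A_1}$ and $P_{A_2}$. A further propagator $(\ell_i+P_B)^2$, with $B$ a non-empty proper subset of $A_i$, is an affine function on the conic. Its two distinct finite zeros use up the intersections of a line with a conic. They are therefore simple, they avoid the node if there is one, and
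\begin{equation}
v_\pm\cdot P_B\neq0.
\label{slope}
\end{equation}

A cut momentum can vanish on the conic only if both neighbouring blocks are single legs, say $i$ and $j$. The conic is then the pair of lines on which this momentum is $z\lambda_i\tl_j$ or $z\lambda_j\tl_i$. On the first line, \eqref{three} gives $z^2[ij]^2$ for the white vertex and $\ab{ij}^2/z^2$ for the black one, times delta functions which implement the shift (T2). As in \cite{HL}, this gives
\begin{equation}
C_\pi=(p_i+p_j)^4\,M_n(z).
\label{bridge}
\end{equation}
The same holds on the second line with $i\leftrightarrow j$, and the two expressions agree at $z=0$. Together with (T1), this shows that every triple cut is continuous on its conic, including any node, except where a further propagator vanishes.

\subsection{Large loop momentum}\label{large}

We now show that, when the loop momentum grows like $t$,
\begin{equation}
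C_\pi=O(t^{2m-8}),\qquad m=1,2,3.
\label{fall}
\end{equation}
This holds at both ends of the conic for $m=3$, and in generic directions for $m=1,2$. Related estimates underlie the no-triangle argument of \cite{ACK}. With the measure $dt/t$ included, the case $m=3$ is the $1/t^3$ behaviour which \cite{PT} quotes as a conjecture of \cite{HT}.

Consider first a triple cut or a massive two-particle cut. Approach infinity along $\ell_i=v/u+O(1)$, where $u=1/t$ and $v=\lambda\tl$ obeys \eqref{slope}. Choose $\lambda_{\ell_i}$ and $u\tl_{\ell_i}$ to be analytic in $u$, with values $\lambda$ and $\tl$ at $u=0$. In the $i$th tree, put $a=\ell_i$, $b=-\ell_{i+1}$ and
\[
\rho=\frac{\lambda_b-\lambda_a}u,\quad \tilde\rho=\tl_a+\tl_b,\quad \tilde\sigma=u\tl_b,\quad \theta=\eta_a+\eta_b,\quad \chi=u\eta_b.
\]
The three spinors are analytic at $u=0$, and $\lambda_a\tilde\rho+\rho\tilde\sigma=-P_{A_i}$. We claim that $u^2M(a,A_i,b)$ is a polynomial in $\theta$ and $\chi$ whose coefficients are analytic at $u=0$.

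If $|A_i|\geq2$, rescaling leg $b$ gives
\[
u^2M=z^2\,M\big((\lambda_a,\ \tilde\rho+z\tilde\sigma,\ \theta+z\chi),\ A_i,\ (\rho-z\lambda_a,\ \tilde\sigma,\ \chi)\big),\qquad z=-1/u.
\]
This is $z^2$ times a BCFW-shifted amplitude. Treat $z$ as independent of the other data. By \eqref{slope}, the poles in $z$ stay inside a fixed circle when the other data are near their limiting values. By (T2) and Cauchy's formula on this circle, the right-hand side is jointly analytic in $1/z$ and those data. This proves the claim.

If $A_i=\{j\}$ is white, the claim follows from \eqref{three}, since $[ab]=[\tilde\rho\tilde\sigma]/u$ and $\tau_a-\tau_b=O(u)$. If it is black, then $Q=\lambda_j\eta_j+\lambda_a\theta+\rho\chi$ and $\ab{ab}=u\ab{a\rho}$. Here $\ab{\lambda j}\neq0$, since otherwise $v\propto p_j$, which is not orthogonal to the other blocks. Momentum conservation gives $\ab{a\rho}\tilde\sigma=-\ab{aj}\tl_j$, so $\ab{a\rho}\neq0$ as well. The claim again follows.

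In \eqref{cut}, take as integration variables $\eta_{\ell_1}$ and $m-1$ of the differences $\eta_{\ell_i}-\eta_{\ell_{i+1}}$. The variable $\eta_{\ell_1}$ then appears only as $u\eta_{\ell_1}$, so its integral supplies $u^8$. The $m$ trees supply $u^{-2m}$, and \eqref{fall} follows.

The white massless cut and the forward limit can be treated together. Define
\[
G(\tl_b)=\lim_{\ve\to0}\int d^8\eta\ M\big((\lambda,\ \tilde\rho-\tl_b,\ \theta-\eta),\ (\lambda+\ve\xi,\ \tl_b,\ \eta),\ \dots\big).
\]
For $(\lambda,\tilde\rho,\theta)=j$ the massless cut is $[ab]^2G$. For $\tilde\rho=\ve\tilde\xi$ and $\theta=0$ we have $F=G$. Before taking the limit, apply the shift (T2) to $a,b$ with $z=1-t$. Rescaling leg $b$ gives a factor $t^{-4}$ and rescaling $\eta$ gives $t^8$, so
\[
\lim_{\ve\to0}\int d^8\eta\,M(z)=t^4\,G(t\tl_b).
\]
The propagators which vanish as $\ve\to0$ do not depend on $z$, and the poles in $z$ stay bounded. By Cauchy's formula, every Laurent coefficient in $\ve$ is therefore $O(z^{-2})$. Hence $G(t\tl_b)=O(t^{-6})$. This gives \eqref{fall} along generic rays, and so along any line which meets the divisor at infinity at a generic point.

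\subsection{Reconstruction from quadruple cuts}\label{reconstruct}

For a partition $\pi$ with $m\leq4$ blocks, define
\begin{equation}
R_\pi=\sum_{\pi'}\frac{N_{\pi'}}{\prod(\text{propagators of $\pi'$ not cut in $\pi$})}.
\end{equation}
Here $\pi'$ runs over the ordered partitions into four blocks obtained by splitting the blocks of $\pi$. We show that $C_\pi=R_\pi$ on $V_\pi$ by descending induction on $m$. The case $m=4$ is the definition of $N_\pi$, and the case $m=1$ is \eqref{single}.

We compare poles on a curve, which is the conic for $m=3$ and a generic line in $V_\pi$ otherwise. The residue of $C_\pi$ or $R_\pi$ on a further propagator is the corresponding $C$ or $R$ with $m+1$ blocks. Two such propagators which occur in the same term define a cut with $m+2$ blocks. By Section~\ref{geometry} they do not vanish together on the curve. All poles are therefore simple.

\paragraph{Triple cuts.} The poles cancel in $\Delta=C_\pi-R_\pi$, so $\Delta$ is continuous on the conic and holomorphic on each component. At infinity $C_\pi\to0$. The limit of $R_\pi$ is a linear combination of the ratios
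\[
\frac{\epsilon(v_\pm,P_{A_1},P_{A_2},P_B)}{v_\pm\cdot P_B},
\]
with the same coefficients at both ends. Thus $\Delta$ is bounded, and it is constant because the conic is connected.

The vector $\epsilon(v_\pm,P_{A_1},P_{A_2},\cdot\,)$ is orthogonal to $P_{A_1}$, $P_{A_2}$ and $v_\pm$, so it equals $\gamma_\pm v_\pm$ for some numbers $\gamma_\pm$. Contracting with $v_\mp$ gives $\gamma_-=-\gamma_+$. The two limits of $\Delta$ are therefore opposite, and $\Delta=0$.

\paragraph{Massive two-particle cuts.} Here $V_\pi$ is a smooth quadric on which no cut momentum vanishes. On a generic line in it, $\Delta$ has no poles by the previous step. It vanishes at infinity by \eqref{fall} and because $R_\pi=O(1/t)$. Hence $\Delta=0$.

\paragraph{Massless cuts.} The same argument applies on a generic line in either plane, once we know that the limit $\ve\to0$ creates no new poles. Take a small disc around any point of the line. On its boundary the regulated function is a Laurent series in $\ve$ with holomorphic coefficients. The negative coefficients vanish at generic points and hence identically, so the convergence there is uniform.

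Inside the disc the regulated function has at most simple poles. A pole in $[ab]$ is cancelled by the factor $[ab]^2$ of the white vertex. The other poles separate $a$ from $b$, and their residues tend to triple cuts. After these polar parts are subtracted, Cauchy's formula shows that the remainder has a holomorphic limit. So $C_\pi$ has exactly the expected polar parts, and $\Delta=0$.

This also proves \eqref{massless}. The last two cut conditions are affine on each plane, so each plane contains exactly one of the two quadruple-cut solutions. A triple cut restricted to a line in the plane vanishes at infinity, so it equals the sum of its polar parts. The right-hand side of \eqref{massless} therefore has the same residues as the left, and both sides vanish at infinity.

\paragraph{Forward limit.} Take a generic line $\ell=\lambda(\tl+t\tilde\mu)$. At any given point of it, we can choose $\xi,\tilde\xi$ in \eqref{path} so that $\ab{ab}$, $[ab]$ and all $(p_a+p_b+p_j)^2$ have simple zeros in $\ve$. In a small disc around that point, the regulated function then has poles only at $(p_a+P_B)^2=0$.

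In a massive channel the residue tends to $C_B$. Near $[\ell j]=0$ there are two distinct simple poles, at $[aj]=0$ and $[bj]=0$. By Section~\ref{collinear} their residues tend to the black massless cuts with $B=\{j\}$ and $\bar B=\{j\}$. The disc argument now shows that $F$ has the same polar parts as $R_\pi$. Both vanish at infinity, so they are equal. This proves \eqref{single} and completes the proof of \eqref{main}.

\section{Examples}

In this section we write out the recursion at four and five points, and check parts of it directly.

\subsection{Four points}

By \eqref{bridge} and (T4), every quadruple cut equals $K=-stu\,M_4$. The form $K=\delta^{16}(Q)[23]^4/\ab{14}^4$ shows that it is unchanged by the shift. Only the second line of \eqref{main} is present, with $A=\{1\},\{1,2\},\{1,3\},\{1,2,3\}$. Each cut is $K$ times a sum of cut scalar boxes.

Fix one of the six oriented boxes. Legs $1$ and $4$ divide its propagators into two arcs, and a cut in \eqref{main} selects one propagator from each. The momenta on one arc are shifted by $-\alpha q$ and those on the other by $\beta q$. Once the terms are translated to a common loop momentum, the sum over cuts is a product of two sums of the form \eqref{pf}, one for each arc. It therefore equals the box. After integration, the factor $\frac12$ removes the double counting of orientations and leaves
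\[
-stu\,M_4\,\big(I_4(s,t)+I_4(t,u)+I_4(u,s)\big),
\]
where $I_4$ is the scalar box integral. This is the known amplitude \cite{GSB} in our normalisation.

We can also see why the planar $\cN=4$ recursion cannot simply be copied. At four points it would give a constant multiple of the forward limit with a single bridge,
\begin{equation}
\frac1{\ell^2}\,\hat F(\ell-\alpha q)\Big|_{z=\alpha}.
\label{naive}
\end{equation}
In gravity, $F$ also has channels in which the loop momentum meets leg $4$ before leg $1$. For $P=p_2+p_4$ or $P=p_3+p_4$, the propagator is $(\ell+P-2\alpha q)^2$. It vanishes on the cubic
\begin{equation}
2\ell^2\;q\cdot(\ell+P)-(\ell+P)^2\;q\cdot\ell=0,
\label{cubic}
\end{equation}
and the residue there is a non-zero two-particle cut. This cubic is irreducible: it is linear along $q$ with coefficient proportional to $(q\cdot\ell)(q\cdot\ell+2q\cdot P)$, and neither factor divides it. All other poles of \eqref{naive} lie on hypersurfaces of degree at most two.

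The translation $\ell\to\ell+P$ brings the left-hand side of \eqref{cubic} to the form $\ell^2(q\cdot\ell+3q\cdot P)$ plus an affine function. No other translation gives the form $\ell^2(q\cdot\ell+\text{const})$ plus an affine function. Since $q\cdot P$ has opposite non-zero values in the two channels, the two cubics are not translates of each other. The total residue of \eqref{naive} on either cubic is therefore non-zero, while that of $\cI_4$ vanishes. No multiple of \eqref{naive} is equivalent to $\cI_4$.

\subsection{Five points}

In the MHV sector, a non-zero quadruple cut has three consecutive massless corners $a,b,c$, coloured white, black and white, and one corner $\{i,j\}$. Taking a residue of \eqref{bridge} gives
\begin{equation}
c_{abc}=\delta^{16}(Q)\,\frac{[ab]^2[bc]^2[ij]}{\ab{ij}\ab{ai}\ab{aj}\ab{ci}\ab{cj}},
\end{equation}
which is the box coefficient of \cite{BDPR} up to normalisation. The recursion reads
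\begin{equation}
\cI_5\simeq\sum_{j=2}^4\frac{[j5]\ab{1j}^2}{\ab{j5}\ab{15}^2}\,\hat\cI_4^{(j)}+\frac12\sum_A\frac{\hat C_A(\hat\ell)}{\ell^2\ell'^2}.
\end{equation}
In $\hat\cI_4^{(j)}$, leg $1$ is shifted with $z=\ab{j5}/\ab{j1}$. Legs $j$ and $5$ are replaced by $(\lambda_j,\ \tl_j+\tau\tl_5,\ \eta_j+\tau\eta_5)$, where $\tau=\ab{15}/\ab{1j}$.

Seven of the eight cuts join two MHV trees. They equal $\delta^{16}(Q)\ab{\hat\ell\hat\ell'}^8$ times the bosonic parts of these trees. The eighth has a white vertex on leg $\hat5$, and \eqref{massless} gives
\[
\hat C_{\{1,2,3,4\}}=\sum_{b\neq c}\hat c_{5bc}\left[\frac1{(\hat\ell+\hat p_b)^2(\hat\ell+\hat p_b+\hat p_c)^2}+\big(\hat\ell\to-\hat\ell'\big)\right],
\]
where $b,c\in\{1,2,3,4\}$.

The coefficients $c_{abc}$ allow an independent check of \eqref{fall}. Consider the triple cut $(\{5\},\{1,2\},\{3,4\})$ with leg $5$ white. It is a sum of four simple poles, whose $1/t$ terms should cancel. Rescale the spinors so that $\ab{5k}=1$ and $\ab{kl}=y_l-y_k$ for $k,l\leq4$. The direction at infinity is $\lambda_5(\tl_1+\tl_2)$, and the coefficient of $1/t$ is
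\[
\frac{c_{521}-c_{512}}{[12]}+\frac{c_{543}-c_{534}}{[34]}=-\frac{\delta^{16}(Q)\,[12][34]}{\prod_{k<l}\ab{kl}}\ \sum_{k}[5k]^2\prod_{l\neq k}\ab{kl},
\]
with $k,l$ running from $1$ to $4$. Momentum conservation gives $\sum_k[5k]=\sum_ky_k[5k]=0$. Hence $[5k]=g(y_k)/\prod_{l\neq k}\ab{kl}$ for some linear polynomial $g$. The sum is then proportional to the third divided difference of $g^2$, which is zero.

\section{Conclusion}

We have shown that decorated on-shell diagrams compute the one-loop integrands of $\cN=8$ SUGRA at any multiplicity and MHV degree, up to translations of the loop momentum. The single bridge on a forward limit is replaced by two bridges on a two-particle cut. The massless cuts are finite and have the closed form \eqref{massless}, and the diagrams live on an annulus. Appendix~\ref{dc} shows that the tree-level double copy of \cite{BKPPZ} extends to these diagrams.

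Figure~\ref{fig} suggests a higher-loop recursion in which a cut through $m$ lines carries $m$ bridges and a factor $1/m!$. We have not proved this. Multiple forward limits have further singular regions. Moreover, gravity integrands have poles at infinity already at two loops \cite{BHT}, so the reconstruction in Section~\ref{reconstruct} would need new input. It would also be useful to find a contour on which the one-loop diagrams can be integrated separately.

\appendix

\section{Colour-dressed SYM and the double copy}\label{dc}

The recursion \eqref{main} with $\kappa=0$ also holds in colour-dressed $\cN=4$ SYM, whose one-loop amplitudes are again sums of boxes \cite{BDDK}. State sums now include colour and four $\eta$'s. The fall-off in (T2) becomes $z^{-1}$ \cite{ACK}, the weight in (T3) becomes $t^{-2}$, and (T4) is replaced by the Parke-Taylor formula. The proof changes only in the following estimates.
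\begin{itemize}
\item In Section~\ref{collinear} the singular term is $O(\ve^3)$.
\item In Section~\ref{forward} the state sum gives $\ve^4$. A 5-point Parke-Taylor denominator contains at most three of the four vanishing angle brackets, so terms of the third kind are $O(\ve)$. Terms of the fourth kind are $O(\ve^{4-2-1})$.
\item In \eqref{bridge} the prefactor becomes $(p_i+p_j)^2$ times two contracted structure constants. This is again symmetric under $i\leftrightarrow j$.
\item In Section~\ref{large} each tree is $O(1/u)$, the state sum gives $u^4$, and $G=O(t^{-3})$. Hence $C_\pi=O(t^{m-4})$, which still vanishes at infinity for $m\leq3$.
\item In Section~\ref{reconstruct} the white vertex supplies one power of $[ab]$, which is enough to cancel a simple pole.
\end{itemize}

Now run the recursion in both theories with the same choices. Use \eqref{massless} for the massless cuts and tree-level recursion for every tree, until only 3-point vertices remain. The same diagrams $\Gamma$ appear, with the same internal momenta. Let $D_\Gamma$ be the product of the explicit denominators collected along the way, $c_\Gamma$ the colour factor, and $n_\Gamma(\eta)$ the state sum of the colour-stripped SYM vertices. Each vertex \eqref{three} is a product of two SYM vertices, and the $\eta$ integrals factorise in the same way. Therefore
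\begin{equation}
\cI_n^{\rm SYM}\simeq\frac12\sum_\Gamma\frac{c_\Gamma\,n_\Gamma(\eta)}{D_\Gamma},\qquad
\cI_n^{\rm SUGRA}\simeq\frac12\sum_\Gamma\frac{n_\Gamma(\eta^{1},\dots,\eta^4)\,n_\Gamma(\eta^{5},\dots,\eta^8)}{D_\Gamma}.
\end{equation}
This is the one-loop version of the gauge-invariant double copy of \cite{BKPPZ}.

\end{document}
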